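# Disappearance of integer quantum Hall plateaus in an anisotropic lattice: order and thresholds

Claude

*Autonomous unpublished manuscript*

**Abstract.** The destruction of the integer quantum Hall effect (IQHE) is analyzed rigorously in a tight-binding model with flux $\phi$ and white-noise disorder of width $W$. The hopping is $1$ along the chains and $t\ll\phi^2$ between them. Up to powers of $\ln(1/t)$, the plateau with Hall conductance $\nu$ survives below $W_\nu=\phi^{3/2}(t/\phi^2)^{\nu/2}$ and is replaced by an Anderson insulator above it. Higher plateaus therefore vanish first, and extended levels disappear without floating up. The last one vanishes at $W_c\approx\sqrt{t\phi}$, a square-root law bounded here from both sides on the infinite lattice. The isotropic lattice is not covered.

---

How the IQHE gives way to an insulator is a long-standing question. In the scenario of Khmel'nitzkii and Laughlin [1], which underlies the global phase diagram [2], extended levels escape by floating up through the Fermi energy. Early lattice simulations were read both against and in favor of this picture [3]. Sheng and Weng [4] concluded numerically that the plateaus vanish from the highest to the lowest, that extended levels merge without floating, and that the critical disorder obeys $W_c\propto\sqrt\phi$. Later simulations found merging, floating or a downward shift, depending on the disorder [5]. Rigorous work shows that extended levels exist while the gaps stay open [6,7]. Panati, Rojas-Molina and Rossi [8] place the destruction of a plateau somewhere between the disorder that closes its gap and a strong-disorder threshold common to all plateaus. To our knowledge, neither the order of disappearance nor its scale has been proved.

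In this paper we prove that order, the absence of floating and the square-root law for weakly coupled lattice rows, and we find a threshold for each plateau. The clean model in this limit goes back to Thouless *et al.* [9]. Two physical ingredients are also familiar: chains localize separately when their coupling is below the scattering rate [10], and a magnetic field detunes neighboring chains [11]. We control these effects to any fixed order in the coupling, at all energies, including disorder far weaker than the coupling itself.

The Hamiltonian on $\mathbb Z^2$ is

$$(H\psi)(x,y)=-e^{i\phi y}\psi(x+1,y)-e^{-i\phi y}\psi(x-1,y)-t\sum_\pm\psi(x,y\pm1)+w_{x,y}\psi(x,y),$$

with independent $w_{x,y}$ uniform on $[-W/2,W/2]$. Reference [4] has $t=1$.

We call $E$ *localized* if $\mathbb E|\langle r|(H-z)^{-1}|r'\rangle|^{1/5}$ decays exponentially in $|r-r'|$, uniformly for nonreal $z$ with real part near $E$. Any other energy is an *extended level*. The Hall conductance $\sigma_H$ is in units of $e^2/h$. Staggering the sign of $\psi$ and reversing $w$ sends $(E,\sigma_H)$ to $(-E,-\sigma_H)$, so we take $E\le0$. Put

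$$\Lambda=\ln(1/t),\quad \tau=t/\phi^2,\quad \Delta_\nu=\phi^2\tau^\nu,\quad W_\nu=\sqrt{\phi\Delta_\nu},$$

$$E_\nu=-2\cos(\nu\phi/2),\quad I_\nu=[E_\nu-\Lambda^At,\;E_\nu+\Lambda^At],\quad A=120 .$$

No attempt is made to optimize $A$.

**Theorem.** *Fix $N\ge1$. There are $t_0,c>0$, depending only on $N$, such that the following holds whenever $0<\phi\le2\pi/(2N+1)$, $0<t\le t_0$ and $\tau\le\Lambda^{-5A}$.*

*(a) For $1\le\nu\le N$, the window $I_\nu$ contains an interval of length $c\Delta_\nu$ which is localized, with $\sigma_H=\nu$, for every $W\le\Lambda^{-A}W_\nu$.*

*(b) For $1\le n\le N$ and $W\ge\Lambda^AW_n$, every $E\le0$ outside $I_1\cup\dots\cup I_{n-1}$ is localized, with $\sigma_H=0$.*

The overall picture follows at once. Since $\Lambda^AW_{\nu+1}<\Lambda^{-A}W_\nu$, plateau $\nu+1$ is gone while plateaus $1,\dots,\nu$ still exist. For $W\ge\Lambda^AW_N$, each surviving plateau has an extended level on either side, because $\sigma_H=0$ just outside its window. These levels never leave $I_\nu$, whose width is far below the spacing of the $E_\nu$. By $W=\Lambda^AW_\nu$ they have disappeared. For $\phi=2\pi/M$ and $N=\lfloor(M-1)/2\rfloor$, this covers every open gap of the clean model.

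The proof uses three published facts. Here $G_R$ is the resolvent at $E$ of $H$ restricted to a finite set $R\ni0$, and $|\partial R|$ counts the bonds leaving $R$.

1. There is an absolute constant $C$ such that $E$ is localized if
$$(1+CW^{-1/5}|\partial R|)^2\sum_u\mathbb E|G_R(0,u)|^{1/5}<1, \tag{1}$$
where $u$ runs over the inner ends of those bonds (Ref. [12], Theorem 1.2, with its extension to magnetic hopping in Sec. 3). This condition is open in $(E,t,W)$ and gives locally uniform decay.
2. Localized energies are dynamically localized and have integer $\sigma_H$. This integer is constant along any path in $(E,t,W)$ on which the decay is locally uniform [6].
3. One has $\mathbb P(\|G_R\|>\lambda)\le C|R|/(W\lambda)$ and $\mathbb E|G_R(r,r')|^{2/5}\le CW^{-2/5}$. All energies are localized for $W\ge W_*$, an absolute constant [13].

For $W\ge W_*$, continuation from $E=-\infty$ gives $\sigma_H=0$. We may thus assume that $W\le W_*$ and that $E$ is bounded. From now on $c$, $C$, $\lesssim$ and $\asymp$ involve constants depending only on $N$. We set

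$$\varepsilon=\Lambda^{-110},\qquad\rho=t/\varepsilon,\qquad\omega(q)=-2\cos q,$$

so that $t\ll\rho\ll\Lambda^At\ll\phi^2$ and $W_N\ge t^C$.

The key point is that, outside the surviving windows, the interchain hopping only shifts the energy. Let $H_0$ be $H$ at $W=0$, and let $K$ be $H_0$ at $t=0$. A Fourier transform in $x$ reduces $H_0$ to the Harper operators

$$(h(q)u)_j=\omega(q+j\phi)u_j-t(u_{j-1}+u_{j+1}).$$

**Lemma 1.** *Let $E\le0$ lie outside $I_1,\dots,I_{n-1}$, and put $s=\phi+|E+2|^{1/2}$. There is a real $E'$, with $|E'-E|\le t$, such that for every $q\in\mathbb C$ some vector $u$ supported in $|j|\le N$ satisfies $\|u-\delta_0\|\lesssim\varepsilon$ and*

$$\|(h(q)-E)u-(\omega(q)-E')\delta_0\|\lesssim\varepsilon|\omega(q)-E'|+W_n^2/s. \tag{2}$$

*Proof.* On $\Omega=\{q:|\omega(q)-E|<2\rho\}$ we have $|\sin q|\lesssim s$ and $|E_j+\omega(q)|\gtrsim1$ for $1\le j\le N$. The identities

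$$\omega(q\pm j\phi)-\omega(q)=\pm4\sin\tfrac{j\phi}2\sin(q\pm\tfrac{j\phi}2),\qquad 4\sin(q+\tfrac{j\phi}2)\sin(q-\tfrac{j\phi}2)=E_j^2-\omega(q)^2$$

then give $|\omega(q\pm j\phi)-\omega(q)|\gtrsim\phi|E_j-\omega(q)|/s$.

Call $j$ exceptional if $|E-E_j|<c_1s^2$. For small $c_1$ there is at most one such $j$, and its existence forces $s\asymp\phi$. On $\Omega$, the quantity $|\omega(q\pm j\phi)-E|$ is therefore $\gtrsim\phi s$ for nonexceptional $j$. For an exceptional $j<n$ it is at least $\rho$, because $E\notin I_j$.

Let $r=n-1$ if $n$ is exceptional, and $r=n$ otherwise. Put $u_0=1$ and $u_j=0$ for $|j|>r$, and solve $((h(q)-E)u)_j=0$ for $1\le|j|\le r$. By diagonal dominance, each outward step multiplies $|u_j|$ by at most $C\tau\phi/s$, or by $2\varepsilon$ at an exceptional index.

The residual at $\pm(r+1)$ is $t|u_{\pm r}|$. If no index $j\le n$ is exceptional, it is $\lesssim t(\tau\phi/s)^n$. Otherwise it is $\lesssim t\tau^{n-1}$, with $s\asymp\phi$. In both cases it is $\lesssim W_n^2/s$.

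At $j=0$ we obtain $\omega(q)-E-\Sigma$, where $\Sigma=t(u_1+u_{-1})=O(t\varepsilon)$. The function $\Sigma$ is holomorphic, even and $2\pi$-periodic in $q$. It is thus holomorphic in $\zeta=\omega(q)$ for $|\zeta-E|<2\rho$, and real for real $\zeta$. Cauchy's estimate gives $|d\Sigma/d\zeta|\lesssim\varepsilon^2$ for $|\zeta-E|\le\rho$. Taking $E'$ to be the real solution of $E'=E+\Sigma(E')$ proves (2) when $|\omega(q)-E|\le\rho$.

For all other $q$, take $u=\delta_0$. Its residual is at most $3t=3\varepsilon\rho$. ∎

To include the disorder, we need this statement in a norm adapted to white noise. For a broadening $\eta\ge W_n^2/(\varepsilon s)$, define

$$z=E+i\eta,\quad z'=E'+i\eta,\quad a(q)=\omega(q)-z',\quad \kappa=\min\{1,(|E'+2|+\eta)^{1/2}\}.$$

Let $D$ act on chain $y$ as the Fourier multiplier $d(p+\phi y)^{1/2}$, where

$$\frac1{d(q)}=\sum_{j\in\mathbb Z}\frac{2^{-|j|}}{|a(q+j\phi)|}.$$

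Then

$$\eta/3\le d\le|a|,\qquad d(q\pm\phi)\le2d(q),\qquad\int_0^{2\pi}\frac{dq}{d(q)}\lesssim\frac\Lambda\kappa, \tag{3}$$

where the last bound uses $\eta\ge t^C$.

Write $X_F=e^FXe^{-F}$, with $F=\alpha x+\beta y$, $|\alpha|\le c\min(1,\eta/\kappa)$ and $|\beta|\le1$. As in the usual Combes–Thomas argument, invertibility of $X_F$ throughout this range identifies $(X_F)^{-1}$ with $(X^{-1})_F$ by analytic continuation. For a rectangle $B$, let $w_B$ be the potential restricted to $B$.

**Lemma 2.** *The resolvents $G_0=(H_0-z)^{-1}$ and $g_0=(K-z')^{-1}$ obey*

$$\|D(g_0)_FD\|\le2,\qquad\|D(G_0-g_0)_FD\|\lesssim\varepsilon. \tag{4}$$

*Moreover,*

$$\mathbb P(\|D^{-1}w_BD^{-1}\|>\lambda)\le2|B|\exp\!\left(-\frac{c\lambda^2\kappa\eta}{\Lambda W^2}\right). \tag{5}$$

*Proof.* The weight $e^{\alpha x}$ replaces $p$ by $p+i\alpha$. For real $q$ we have $|\sin q|\lesssim|a(q)|^{1/2}+\kappa$. Hence $|a(q+i\alpha)-a(q)|\le|a(q)|/2$, which gives the first bound.

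Let column $y$ of a matrix $U$ be the vector of Lemma 1 at $q_y=p+\phi y+i\alpha$, translated to $y$. Let $\hat a=\mathrm{diag}\,a(q_y)$. Since $|a(q_y)|\ge\eta/2$, Eq. (2) gives

$$(h(p+i\alpha)-z)U=(1+V)\hat a,$$

where $U-1$ and $V$ have range $N+1$ and entries $O(\varepsilon)$. By (3), they remain $O(\varepsilon)$ in norm after conjugation by $D^{\pm1}$ and $e^{\beta y}$. The inverse of $h(p+i\alpha)-z$ is $U\hat a^{-1}(1+V)^{-1}$, and (4) follows.

For (5) we use the matrix Hoeffding inequality [14]. For independent centered Hermitian matrices of size $m$ with $X_k^2\le A_k^2$, it bounds $\mathbb P(\|\sum X_k\|>\lambda)$ by $2m\exp(-\lambda^2/8\|\sum A_k^2\|)$. Here the summands $w_rD^{-1}|r\rangle\langle r|D^{-1}$ act on a space of dimension $|B|$, and (3) gives

$$\Big\|\sum A_r^2\Big\|\le W^2\|D^{-2}\|\sup_r\langle r|D^{-2}|r\rangle\lesssim\frac{W^2\Lambda}{\kappa\eta}.\qquad∎$$

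For part (b) we fix $\eta$ by

$$\kappa\eta=\Lambda^3W^2, \tag{6}$$

which is the scattering rate up to logarithms. This choice is admissible. If $\eta\le s^2$, then $\kappa\lesssim s$ and $\eta\gtrsim\Lambda^{2A}W_n^2/s$. If $\eta>s^2$, then $\eta>\rho\ge W_n^2/(\varepsilon s)$. Also $\eta\lesssim\Lambda^3$.

Next we need localization of a single chain on the correct scale, uniformly through the band edge. Put

$$\ell=\lceil\kappa/\eta\rceil+1,\qquad L=\lceil\Lambda^5\rceil\ell,\qquad J=\{1,\dots,L\}.$$

Let $g$ be the resolvent at $E'$ of a chain with potential $w$ on $J$ and $-i\eta$ elsewhere.

**Lemma 3.** *Assume (6) and $E'\ge-2-C_1\eta$, for a fixed $C_1$. Except with probability $O(\Lambda^{-6})$,*

$$|g(x,x')|\lesssim\Lambda^{96}\kappa^{-1}e^{-\mu|x-x'|}\quad\text{for all }x,x'\in J,\qquad\mu=c/(\Lambda^3\ell). \tag{7}$$

*Proof.* Gauge away the phases and put $\Psi(x)=(\kappa^{1/2}\psi(x),\,\kappa^{-1/2}[\psi(x)-\psi(x-1)])$. On $J$ the Schrödinger equation reads

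$$\Psi(x+1)=T_0(1+w_xY/\kappa)\Psi(x),\quad Y=\begin{pmatrix}0&0\\1&0\end{pmatrix},\quad T_0=\begin{pmatrix}1&\kappa\\0&1\end{pmatrix}\Big(1-\frac{E'+2}\kappa Y\Big).$$

Here $\|T_0-1\|\lesssim\kappa$ and $\kappa\ell\ge1$. The powers $T_0^x$ are bounded for $|x|\le\ell$. Indeed, if $E'+2\ge\eta$, the conserved form $[\psi(x)-\psi(x-1)]^2+(E'+2)\psi(x)\psi(x-1)$ is comparable to $\kappa|\Psi|^2$. Otherwise $\kappa\ell\lesssim1$.

Cut $J$ into blocks of $\ell$ sites, and put $\theta=W^2\ell/\kappa^2$. If $\eta\le1$, then $\theta\asymp\Lambda^{-3}$. If $\eta>1$, then $\ell=2$, $\kappa=1$ and $\Lambda^{-3}\le\theta\lesssim1$.

For an integer $m$, divide $[-W/2,W/2]$ into $m$ equal parts. Write $w_x=b_x+u_x$, where $b_x$ is the midpoint of the part containing $w_x$. The variables $b_x$ and $u_x$ are centered and independent. Let $P_x$ be the transfer matrix for the potential $b$, from the start of a block to $x$. Put $\xi_x=P_x^{-1}(0,1)^T$, so that $\det(v,\xi_x)=(P_xv)_1$. Call the block *regular* if

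$$\|P_x\|\lesssim1\ \text{ throughout it},\qquad\sum_x|\det(v,\xi_x)|^2\gtrsim\ell|v|^2\quad(v\in\mathbb C^2). \tag{8}$$

This holds for $b=0$. At each step the first component of $\Psi$ changes by $\kappa$ times the second, so it is of order $|v|$ on a fixed fraction of any stretch of $\max(2,c/\kappa)$ sites.

When $\eta>1$, Eq. (8) holds for every $b$, since two consecutive values determine a solution. When $\eta\le1$, apply Azuma's inequality to the stopped martingale $T_0^{-x}P_x$. It stays near the identity, and (8) holds, except with probability $O(e^{-c\Lambda^3})$. The same argument bounds the transfer matrices of $w$ within a block. We discard these exceptional events and condition on $b$.

The transfer matrix of a block is $P_{\rm end}Q$, with the ordered product

$$Q=\prod_x(1+u_xY_x/\kappa),\qquad Y_xv=\det(v,\xi_x)\xi_x.$$

Put $Z=\sum u_xY_x/\kappa$ and $\vartheta=\theta/m^2$. For small $\vartheta$, orthogonality of the monomials in $u$ gives

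$$\mathbb E\|Z\|^4+\mathbb E\|Q-1-Z\|^2\lesssim\vartheta^2. \tag{9}$$

We draw two consequences. The first is that, for unit vectors $v,v'\in\mathbb C^2$,

$$\mathbb P\big(|\det(v',Qv)|\le\vartheta^{5/6}\big)\lesssim\vartheta^{1/3}. \tag{10}$$

If $|\det(v',v)|$ exceeds a small constant, this is Chebyshev's inequality. Otherwise $v'$ is close to a multiple of $v$. By (8) and the Schwarz inequality, the real or imaginary part of $\det(v',Zv)$ then has variance $\gtrsim\vartheta$. As a sum of independent uniform variables it is log-concave, so its density is $O(\vartheta^{-1/2})$. By (9), the remainder exceeds $\vartheta^{5/6}$ with probability $O(\vartheta^{1/3})$. This proves (10).

The second consequence is growth, for which we use a quantitative form of Furstenberg's method [15]. Parametrize directions $v$ in $\mathbb R^2$ by an angle $\gamma$ modulo $\pi$, with normalized measure. The unitary representation $\mathcal U(T)f(v)=|T^{-1}v|^{-1}f(T^{-1}v/|T^{-1}v|)$ pushes the measure $|f|^2d\gamma$ forward by $T$. We claim that, for small $\vartheta$,

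$$\|\mathbb E\,\mathcal U(Q)\|\le1-c\vartheta. \tag{11}$$

By (8), a bounded conjugation in $SL_2(\mathbb R)$ makes $\sum\xi_x\xi_x^T$ a multiple of the identity. The matrix $Y_x$ turns the angle at the rate $y_x(\gamma)=|\xi_x|^2\sin^2(\gamma-\gamma_x)$, where $\gamma_x$ is the direction of $\xi_x$. Thus $\sum y_x$ is a constant of order $\ell$.

Fix $f$ of unit norm, and let $\langle\cdot\rangle$ be the average with respect to $|f|^2d\gamma$. Then $\sum_x|\langle y_x\Phi'\rangle|\gtrsim\ell$ for one of the two functions with $\Phi'=e^{2i\gamma}$ or $\Phi'=e^{4i\gamma}$. If either has $|\langle\Phi'\rangle|\ge1/8$, this follows by summing over $x$. Otherwise, expanding the sine gives $|\langle y_xe^{2i\gamma}\rangle|\ge|\xi_x|^2/8$.

By Taylor's formula and (9),

$$\langle\Phi\circ Q\rangle=\langle\Phi\rangle+\kappa^{-1}\sum_xu_x\langle y_x\Phi'\rangle+O_{L^2(\mathbb P)}(\vartheta),$$

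so its variance is $\gtrsim\vartheta$. On the other hand, for an independent copy $Q'$,

$$\mathbb E|\langle\Phi\circ Q\rangle-\langle\Phi\circ Q'\rangle|^2\lesssim\mathbb E\|\mathcal U(Q)f-\mathcal U(Q')f\|^2=2\big(1-\|\mathbb E\,\mathcal U(Q)f\|^2\big).$$

This proves (11). Now take $m$ to be a large constant. Since $(1,\mathcal U(T)1)\ge\|T\|^{-1}$, the transfer matrix $T$ across $j$ blocks satisfies

$$\mathbb E\|T\|^{-1}\le e^{-cj/\Lambda^3}. \tag{12}$$

Let $\Psi_\pm$ be the solutions that decay at $\pm\infty$. Take two block endpoints, the left one $j\ge2$ blocks from the right one. The normalized vectors $v_-$ and $v_+$ at these points depend only on the potential outside them. Write the transfer matrix between them as $T_3T_2T_1$, where $T_1$ and $T_3$ are single blocks.

Apply (10) with $m$ chosen so that $\vartheta\asymp\Lambda^{-48}$. Use it first for $T_1$, against the most expanded direction of $T_2$, and then for $T_3$. Together with (12) for $T_2$, this gives

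$$|\det(T_3T_2T_1v_-,v_+)|\gtrsim\Lambda^{-80}\|T_2\|\gtrsim\Lambda^{-96}e^{cj/\Lambda^3},$$

except with probability $O(\Lambda^{-16})$. There are $O(\Lambda^{10})$ pairs of endpoints. Finally, for $x\le x'$,

$$|g(x,x')|\le\frac{|\Psi_-(x)|\,|\Psi_+(x')|}{\kappa|\det(\Psi_-,\Psi_+)|}.$$

Moving $x$ and $x'$ to such a pair of endpoints, at most three blocks away, costs a constant factor. Since $g$ is symmetric, (7) follows. ∎

We can now couple the chains. Call a rectangle $B$ *good* if every solution of $(H-E)\psi=0$ on $B$ satisfies

$$|\psi|\le e^{-c\Lambda^2}\max_B|\psi|\quad\text{on the middle third of }B. \tag{13}$$

This event depends only on $w_B$. We show that, under the hypotheses of (b), a rectangle of length $L$ containing $\lceil\Lambda^2\rceil$ chains is good with probability at least $1-\Lambda^{-2}$.

Let $\chi$ be the indicator of $B$, and put

$$\tilde G=(H_0+w_B-z)^{-1},\qquad\tilde g=(K+w_B-z')^{-1}.$$

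By (5) and (6), $\hat w=D^{-1}w_BD^{-1}$ has norm at most $\Lambda^{-1/4}$, except with probability $t^{-C}e^{-c\Lambda^{3/2}}$. We have $D\tilde GD=(1+DG_0D\,\hat w)^{-1}DG_0D$, and likewise for $\tilde g$. Equations (3) and (4) therefore give

$$\eta\|\tilde g_F\|\lesssim1,\qquad\eta\|(\tilde G-\tilde g)_F\|\lesssim\varepsilon. \tag{14}$$

For $|\alpha|\le\mu$ we also have, on $\ell^2(B)$,

$$\|(1+i\eta\chi\tilde g_F\chi)^{-1}\|\lesssim\Lambda^{104}. \tag{15}$$

If $E'<-2-C_1\eta$ with $C_1$ large, this is immediate: then $d\ge C_1\eta/3$, so $\eta\|\tilde g_F\|\le1/2$. Otherwise the inverse equals $1-i\eta\chi g_F\chi$, with $g$ the direct sum of the chain resolvents of Lemma 3. Then (15) follows from (7) and $\eta L/\kappa\lesssim\Lambda^8$, except with probability $O(\Lambda^{-4})$.

Since $\varepsilon\Lambda^{104}\ll1$, Eq. (14) shows that (15) also holds with $\tilde G$ in place of $\tilde g$. Choosing the signs of $\alpha$ and $\beta$, we find that $\mathcal G=(1+i\eta\chi\tilde G\chi)^{-1}\chi\tilde G\chi$ obeys

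$$|\mathcal G(r,r')|\le t^{-C}e^{-\mu|x-x'|-|y-y'|}.$$

Given a solution $\psi$, let $\psi_0$ be its restriction to $B$ with the outermost layer removed. Then $S=(H-E)\psi_0$ is supported on the two outer layers of $B$. The identity $(H_0+w_B-z)\psi_0=S-i\eta\psi_0$ gives $\psi_0=\mathcal GS$. Since $\mu L\gtrsim\Lambda^2$, Eq. (13) follows.

Two tasks are left: to pass from this finite rectangle to the infinite lattice, and to show that each plateau exists below its threshold. The first takes one step of multiscale analysis [16].

**Lemma 4.** *Let $t^C\le W\le W_*$. Suppose that a rectangle with sides between $\Lambda^2$ and $t^{-C}$ is good with probability at least $1-\Lambda^{-2}$. Then (1) holds for some $R$.*

*Proof.* Magnetic translations give the same probability for every translate. Let $R_j$ be the rectangle enlarged by a factor $4j$ and centered at $0$. Put $j_*=\lceil\Lambda^{3/2}\rceil$ and $R=R_{j_*+1}$.

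Cover the outer boundary of $R_j$ by the middle thirds of $O(j)$ translates. These layers are disjoint for different $j$, hence independent. The probability that none of the first $j_*$ layers is entirely good is at most $(Cj_*\Lambda^{-2})^{j_*}\le e^{-j_*}$. By fact 3, all $\|G_{R_j}\|\le e^{j_*}$, except with probability $t^{-C}e^{-j_*}$.

Outside these events, choose a good layer $j$. For $u$ on the boundary of $R$, the function $\psi=G_R(\cdot,u)$ solves the equation in $R\setminus\{u\}$. Express $\psi(0)$ through $G_{R_j}$ and the values of $\psi$ just outside $R_j$, and apply (13). This gives

$$|G_R(0,u)|\le t^{-C}e^{2j_*-c\Lambda^2}.$$

On the exceptional events use the Schwarz inequality and fact 3. Altogether $\mathbb E|G_R(0,u)|^{1/5}\le e^{-c\Lambda^{3/2}}$. This is smaller than any fixed power of $t$, so (1) holds. ∎

Thus $E$ is localized under the hypotheses of (b). The argument used only an upper bound on the transverse hopping. It therefore applies to every hopping $t'\in[0,t]$, with $\Lambda$, $\rho$, $W_n$ and the windows held fixed. At $t'=0$ the Fermi projection commutes with $y$, so $\sigma_H=0$. Fact 2 completes the proof of (b).

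For the second task we need the size of the clean gaps, uniformly in the flux.

**Lemma 5.** *For $\nu\le N$ there is $\hat E_\nu=E_\nu+O(t\tau)$ with $\|(H_0-\hat E_\nu)^{-1}\|\lesssim1/\Delta_\nu$. The Hall conductance in this gap is $\nu$.*

*Proof.* Put $k=\nu\phi/2$ and let $|E-E_\nu|\le t$. In $h(p)$, mark the sites for which $p+\phi y$ lies within $\phi/8$ of $\pm k$ modulo $2\pi$. They form pairs $(y,y+\nu)$ with momenta $\mp k+\sigma$, where $|\sigma|\le\phi/8$. Since $2\pi/\phi\ge2N+1$, different pairs are separated by at least $\nu$ unmarked sites. On unmarked sites $|\omega-E|\gtrsim\phi^2$, and we eliminate them by a Schur complement.

A run of $j$ unmarked sites couples its two neighbors with magnitude $t^{j+1}$ divided by the determinant of the run. Within a pair, this coupling $\Gamma$ has $|\Gamma|\asymp t\tau^{\nu-1}=\Delta_\nu$. Between pairs it is $O(\tau\Delta_\nu)$. Truncating each outer run after $\nu$ sites changes the diagonal entries by $O(t\tau^{2\nu+1})$. By reflection symmetry, the Schur complement is therefore, up to $O(\tau\Delta_\nu)$, a direct sum of blocks

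$$\begin{pmatrix}f(-\sigma)&\Gamma\\ \Gamma&f(\sigma)\end{pmatrix},\qquad f(\sigma)=\omega(k+\sigma)-E-\Sigma(\sigma,E).$$

The self-energy $\Sigma$ is holomorphic and $O(t\tau)$ for $|\sigma|\le\phi/4$ and $|E-E_\nu|\le c\phi^2$. Hence $\partial_\sigma\Sigma=O(\tau^2\phi)$ and $\partial_E\Sigma=O(\tau^2)$.

Define $\hat E_\nu$ by $f(0)=0$. At this energy $f(\sigma)/\sigma\asymp\phi$, so the two diagonal entries have opposite signs. The determinant of a block then has modulus $\gtrsim(\phi|\sigma|+\Delta_\nu)^2$, while its norm is $\lesssim\phi|\sigma|+\Delta_\nu$. This gives the resolvent bound.

The gap stays open as $t$ decreases, and $\hat E_\nu\to E_\nu$. The number of states per site below it is thus $k/\pi=\nu\phi/2\pi$. Since $\hat E_\nu$ is continuous in $\phi$, Středa's formula [17] gives $\sigma_H=\nu$, in agreement with Ref. [9]. This also fixes our sign convention. ∎

Now let $|E-\hat E_\nu|\le c\Delta_\nu$, and apply Lemma 2 with $n=\nu$ and $\eta=\Delta_\nu/\varepsilon$. Then $\kappa\asymp\phi$. The real-energy resolvent $G_E=(H_0-E)^{-1}$ satisfies

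$$G_E=G_0-i\eta G_0^2-\eta^2G_0G_EG_0 .$$

Equations (3) and (4) and Lemma 5 give $\|DG_ED\|\lesssim1+\eta/\Delta_\nu\lesssim1/\varepsilon$.

Take a square $B$ of side $\lceil\Lambda^2/\Delta_\nu\rceil$ and let $W\le\Lambda^{-A}W_\nu$. By (5), $\|\hat w\|\le c\varepsilon$ except with probability $e^{-\Lambda^2}$. A Neumann series then gives

$$\|(H_0+w_B-E)^{-1}\|\lesssim1/(\varepsilon\eta)=1/\Delta_\nu .$$

By the Combes–Thomas estimate this resolvent decays at a rate $c\Delta_\nu$. The same cutoff argument as above shows that $B$ is good.

Lemma 4 now localizes $E$ for $c\Delta_\nu\le W\le\Lambda^{-A}W_\nu$. For smaller $W$, the energy lies in a spectral gap. By fact 2, $\sigma_H=\nu$ throughout, which proves (a) and the theorem.

The weak-field law is the case $N=1$. Let $W_c$ be the supremum of the disorder strengths at which an extended level exists. At $W=\Lambda^{-A}W_1$ there is such a level, because $\sigma_H$ changes from $0$ below the spectrum to $1$ on the plateau. For $W\ge\Lambda^AW_1$ there is none. Hence

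$$\Lambda^{-A}\sqrt{t\phi}\;\le\;W_c\;\le\;\Lambda^{A}\sqrt{t\phi}. \tag{16}$$

The constants do not depend on $\phi$. Equation (16) therefore holds as $\phi\to0$, provided the anisotropy grows so that $t\le\phi^2\Lambda^{-5A}$, for example along $t=\phi^3$.

We close with three remarks. First, the threshold has a simple meaning. The chain velocity at $E_\nu$ is of order $\phi$, so $W=W_\nu$ is the point where the scattering rate $W^2/\phi$ equals the gap $\Delta_\nu$. This is the broadening criterion proposed in Ref. [4], with the gap in place of the cyclotron energy. It holds here plateau by plateau. In the same model, the general results of Ref. [8] give only a transition somewhere in $\Delta_\nu\lesssim W\lesssim1$.

Second, the cancellation of Chern numbers is local in energy. The jumps of $\sigma_H$ on the two sides of plateau $\nu$ add up to $+\nu$ and $-\nu$, and they cancel inside $I_\nu$. In this regime, nothing has to travel down from the band center.

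Third, the result has limits. We do not determine $\sigma_H$ in a surviving window away from its plateau, nor whether the change from $\nu$ to $0$ occurs at a single critical point. The proof also needs $t\ll\phi^2$, where the orbits near the plateaus are open. It says nothing about closed cyclotron orbits, and so does not decide the isotropic weak-field problem of Ref. [4].

---

[1] D. E. Khmel'nitzkii, Phys. Lett. **106A**, 182 (1984); R. B. Laughlin, Phys. Rev. Lett. **52**, 2304 (1984).

[2] S. Kivelson, D.-H. Lee and S.-C. Zhang, Phys. Rev. B **46**, 2223 (1992).

[3] D. Z. Liu, X. C. Xie and Q. Niu, Phys. Rev. Lett. **76**, 975 (1996); K. Yang and R. N. Bhatt, *ibid.* **76**, 1316 (1996).

[4] D. N. Sheng and Z. Y. Weng, Phys. Rev. Lett. **78**, 318 (1997), cond-mat/9609095.

[5] Y. Hatsugai, K. Ishibashi and Y. Morita, cond-mat/9908002; D. N. Sheng, Z. Y. Weng and X. G. Wen, cond-mat/0003117; Th. Koschny, H. Potempa and L. Schweitzer, cond-mat/0102394; C. Wang, Y. Avishai, Y. Meir and X. R. Wang, arXiv:1307.7532.

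[6] J. Bellissard, A. van Elst and H. Schulz-Baldes, J. Math. Phys. **35**, 5373 (1994); M. Aizenman and G. M. Graf, J. Phys. A **31**, 6783 (1998); T. Richter and H. Schulz-Baldes, J. Math. Phys. **42**, 3439 (2001).

[7] F. Germinet, A. Klein and J. H. Schenker, Ann. Math. **166**, 215 (2007); S. Becker and R. Han, arXiv:2004.06189.

[8] G. Panati, C. Rojas-Molina and V. Rossi, arXiv:2604.27194.

[9] D. J. Thouless, M. Kohmoto, M. P. Nightingale and M. den Nijs, Phys. Rev. Lett. **49**, 405 (1982). For coupled chains see also V. M. Yakovenko, cond-mat/0605750.

[10] V. N. Prigodin and Yu. A. Firsov, JETP Lett. **38**, 284 (1983).

[11] N. Dupuis and G. Montambaux, Phys. Rev. Lett. **68**, 357 (1992).

[12] M. Aizenman, J. H. Schenker, R. M. Friedrich and D. Hundertmark, Commun. Math. Phys. **224**, 219 (2001), math-ph/9910022.

[13] F. Wegner, Z. Phys. B **44**, 9 (1981); M. Aizenman and S. Molchanov, Commun. Math. Phys. **157**, 245 (1993).

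[14] J. A. Tropp, Found. Comput. Math. **12**, 389 (2012). Matrix concentration was applied to the weakly disordered Anderson model by A. Black, R. Drogin and F. Hernández, "Self-consistent equations and quantum diffusion for the Anderson model" (2025).

[15] H. Furstenberg, Trans. Am. Math. Soc. **108**, 377 (1963); see also H. Kunz and B. Souillard, Commun. Math. Phys. **78**, 201 (1980).

[16] J. Fröhlich and T. Spencer, Commun. Math. Phys. **88**, 151 (1983).

[17] P. Středa, J. Phys. C **15**, L717 (1982).
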